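\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\kern 5pt\vrule height8pt width6.5pt depth2pt\par\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\gD}{\Delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\YD}{{\cal Y}}
\newcommand{\M}{{\cal M}}
\newcommand{\kp}{\kappa_\partial}
\newcommand{\id}{{\rm id}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Def}{{\rm Def}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{On Principal Blocks of Hopf Algebras and\\ Finiteness up to Morita Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
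\maketitle

Kaplansky's 10th conjecture [K] predicted finitely many Hopf algebras in each
dimension over an algebraically closed field $k$ of characteristic zero. It was
refuted by Andruskiewitsch and Schneider [AS], by Beattie, D\u{a}sc\u{a}lescu
and Gr\"unenfelder [BDG], and by Gelaki [G]. Two kinds of positive results
survived. \c{S}tefan proved the conjecture for semisimple Hopf algebras [St], and
Ocneanu rigidity is the analogous statement for fusion categories [ENO]. Masuoka
showed that the counterexamples become finite in number once cocycle twists are
identified [Ma], and Angiono and Garc\'{\i}a Iglesias extended this to all
pointed Hopf algebras over abelian groups [A, AG]. In general cocycle twists do
not suffice, as Etingof and Gelaki showed [EG]. Their examples, however, have
equivalent Drinfel'd doubles; that is, they are Morita equivalent. What remains
of the conjecture is therefore the following statement.
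\begin{description}
\item[(M)] The Hopf algebras of a given dimension over $k$ fall into finitely
many Morita classes.
\end{description}
The lifting method, on which [A, AG] rest, needs the coradical to be a Hopf
subalgebra. Ng and Wang recently found Hopf algebras, already in dimension $24,$
for which this fails both in $H$ and in $H^*$ [NW].

In this paper we prove a finiteness theorem which needs no assumption on the
coradical. Let $H$ be any finite dimensional Hopf algebra, and let $H_\circ$ be
the Hopf subalgebra generated by its principal block, the indecomposable
coalgebra summand containing $1.$ Thus $H_\circ=k$ exactly when $H$ is
semisimple. Our main result is that {\bf the dimension of $H$ and the Morita
class of $H_\circ$ determine the Morita class of $H$ up to finitely many
possibilities.} The passage from $H$ to $H_\circ$ may moreover be alternated with
duality and with Morita equivalence. There are three consequences. First, (M)
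holds for all Hopf algebras whose principal block is pointed with commuting
grouplike elements, whatever their other blocks are. Second, the number of
parameters on which the {\em isomorphism} class of $H$ can depend is bounded in
terms of $H_\circ$ alone, independently of $\dim H.$ This gives a criterion for
Kaplansky's original conjecture, of which \c{S}tefan's theorem is the case
$H_\circ=k.$ Third, (M) holds in general if it holds for those Hopf algebras
which cannot be made smaller by the above operations. We do not settle this last
case, so (M) itself is reduced here but not proved.

Here is the plan. Section 1 fixes notation and lists the results we quote.

In Section 2 we study the Hopf subalgebras $K$ which contain $H_\circ.$ In {\bf
Proposition \ref{open}} we show that they are exactly those for which $H/K^+H$ is
cosemisimple. In {\bf Theorem \ref{transfer}} we deduce that the cohomology of
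the double of $H$ embeds in that of the double of $K.$ The positivity used there
goes back to Larson and Radford [LR]. The idea of splitting the counit of a
coadjoint Yetter--Drinfel'd module is due to Bichon [B], who used it for
cosemisimple involutory Hopf algebras with $K=k.$ The Hopf subalgebra $H_\circ$
was studied, for a different purpose, by Xiong and Hu [XH].

In Section 3 we differentiate the structure constants of $H$ along a derivation
$\partial$ of the ground field. This gives a class $\kp(H)$ in the cohomology of
Gerstenhaber and Schack [GS]. In {\bf Proposition \ref{invariance}} we show that
its vanishing is unaffected by the three operations above. In {\bf Theorem
\ref{descent}} we show that these classes are the only obstruction to defining
the Morita class of $H$ over an algebraically closed subfield.

In Section 4 we prove the main result, {\bf Theorem \ref{main}}, and its
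counterpart for isomorphism classes, {\bf Theorem \ref{iso}}. The family of [G]
shows that Morita equivalence cannot be replaced by isomorphism in the former.

\section{Preliminaries}
Throughout, $k\subseteq F$ are algebraically closed fields of characteristic
zero. Hopf algebras, comodule algebras, modules and comodules are finite
dimensional, and in Sections 1--3 they are defined over $F.$ We write
$\gD(h)=h_1\ot h_2,$ and $\rho(v)=v_0\ot v_1$ for a right coaction. We put
${\rm H}^i(H)=\Ext^i_H(F,F).$

The antipode $S$ of a Hopf algebra $H$ has finite order [R1], and $H$ is free as
a left and as a right module over every Hopf subalgebra $K$ [NZ]. Let
$K^+=K\cap\ker\gep$ and $\ol H=H/K^+H,$ a quotient coalgebra and right
$H$-module. By Takeuchi's theorem [Tk], $M\mapsto M/K^+M$ is an equivalence from
the category ${}_K\M^H$ of relative Hopf modules to the category of right
$\ol H$-comodules, with inverse $N\mapsto N\Box_{\ol H}H.$

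Let $\YD(H)$ be the category of Yetter--Drinfel'd modules: right $H$-modules and
right $H$-comodules such that
$$\rho(v\cdot h)=v_0\cdot h_2\ot S(h_1)v_1h_3.$$
It is a rigid braided category, the category of representations of the Drinfel'd
double $D(H).$ The inverse of its braiding is
\begin{equation}\label{braid}
v\ot w\mapsto w\cdot S^{-1}(v_1)\ot v_0.
\end{equation}
The dual $V^*$ for which the evaluation $V^*\ot V\to F$ is a morphism has the
action $\langle f\cdot h,v\rangle=\langle f,v\cdot S^{-1}(h)\rangle.$ We put
${\rm E}^i(H)=\Ext^i_{\YD(H)}(F,F).$

Let $L$ be a Hopf algebra and $A$ a right $L$-comodule algebra. Let ${}_A\M_A^L$
be the category of $A$-bimodules in right $L$-comodules. There is an exact functor
$$\Psi_A:\YD(L)\to{}_A\M_A^L,\qquad V\mapsto A\ot V,$$
where $b(a\ot v)c=bac_0\ot v\cdot c_1$ and the coaction is diagonal. Remembering
also the left coaction of $L$ on itself, $V\mapsto L\ot V$ is an equivalence of
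$\YD(L)$ with the category of Hopf bimodules over $L$ [S1]. Under this
equivalence $\Psi_A$ becomes $A\Box_L-.$ If $L=H'\ot H,$ we regard $\YD(H)$ as a
subcategory of $\YD(L),$ with $H'$ acting and coacting trivially, and we write
$\Psi_{A,H}$ for the restriction of $\Psi_A$ to it. An exact functor and the maps
it induces on Ext groups are denoted by the same symbol.

We write $H^\sigma$ for the twist of the product by a $2$-cocycle $\sigma,$ and
$H^J$ for the Drinfel'd twist of the coproduct by $J\in H\ot H.$ These operations
are dual to each other. We call $H$ and $H'$ {\em Morita equivalent} if $D(H')$
is isomorphic, as a quasitriangular Hopf algebra, to a Drinfel'd twist of $D(H).$
This amounts to a braided equivalence $\YD(H)\simeq\YD(H');$ for the description
by module categories, which we do not need, see [EGNO, Section 8.12]. We use the
following facts.
\begin{description}
\item[(D.1)] $D(H)$ is a cocycle twist of $H^{*cop}\ot H$ [DT].
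\item[(D.2)] $D(H^*)\cong D(H)^{op},$ with the legs of the $R$-matrix exchanged
[R2]. Hence duals of Morita equivalent Hopf algebras are Morita equivalent.
\item[(D.3)] $D(H^J)$ and $D(H^\sigma)$ are isomorphic, as quasitriangular Hopf
algebras, to Drinfel'd twists of $D(H)$ [MO]. The isomorphism and the twist are
given by formulas in $J$ or $\sigma,$ valid for finite free Hopf algebras over
any commutative ring, and they are trivial when $J$ or $\sigma$ is.
\item[(D.4)] Let $A$ be the $(H^\sigma,H)$-bi-Galois object defined by $\sigma,$
viewed as a right comodule algebra over $(H^\sigma)^{cop}\ot H.$ Then
$\Psi_{A,H}$ is an equivalence. Indeed, $A\Box_H-$ is a monoidal equivalence from
left $H$-comodules to left $H^\sigma$-comodules which takes $H$ to $A$ [S2].
\end{description}

We end with a lemma on orbits. Let $W$ be an affine $k$-variety, $w\in W(F)$ and
$\partial\in\Der_k(F).$ Applying $\partial$ to the coordinates of $w$ gives a
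tangent vector $\partial w$ at $w.$
\begin{Lemma}\label{orbit}
Let a connected algebraic $k$-group $G,$ with Lie algebra ${\mathfrak g},$ act on
$W.$ Let $T$ be the smallest closed $k$-subvariety containing $w,$ and let $Y$ be
the closure of $G\cdot T.$ Then
$$\dim Y=\dim_F\left({\mathfrak g}_Fw+\{\partial w\,|\,\partial\in\Der_k(F)\}\right).$$
If $\partial w\in{\mathfrak g}_Fw$ for all $\partial,$ then $G(F)w$ contains a
point of $W(k).$
\end{Lemma}
\proof
The point $w$ is a generic point of $T.$ Every $k$-derivation $k(w)\to F$ extends
to $F,$ so the vectors $\partial w$ form the tangent space of $T$ at $w.$ In
characteristic zero the differential of the dominant map $G\times T\to Y$ has
generic rank $\dim Y.$ The smooth points at which this rank is attained form a
$G$-stable open set defined over $k,$ so they include $(1,w).$ This gives the
formula. Under the last hypothesis the orbit of $w$ has dimension $\dim Y,$ so it
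is open in the irreducible variety $Y_F.$ Finally, $Y(k)$ is dense in $Y_F.$\qed

\section{The Hopf Subalgebra $H_\circ$}
We call a Hopf subalgebra $K\subseteq H$ {\em open} if $H=K\oplus K'$ for some
subcoalgebra $K'.$ Every right $H$-comodule then decomposes naturally as
$V=V_K\oplus V_{K'},$ and $V\mapsto V_K$ is exact. Let $U,V$ be $K$-comodules and
$W$ a $K'$-comodule. Then $\Hom^H(U,V\ot W)=\Hom^H(V^*\ot U,W)=0,$ so $V\ot W$ is
a $K'$-comodule. In the same way so is $W\ot V.$ Therefore
\begin{equation}\label{bimod}
KK'\subseteq K',\qquad K'K\subseteq K'.
\end{equation}
\begin{Proposition}\label{open}
The following are equivalent for a Hopf subalgebra $K\subseteq H$:
\begin{enumerate}
\item $K$ is open.
\item The injective hull $E$ of the trivial right $H$-comodule is a $K$-comodule.
\item The coalgebra $\ol H=H/K^+H$ is cosemisimple.
\end{enumerate}
In particular, $K$ is open if and only if it contains $H_\circ.$
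\end{Proposition}
\proof
Suppose 1 holds. By (\ref{bimod}) the projection $p:H\to K$ along $K'$ is a map
of $K$-bimodules and of $H$-comodules. Hence for $M\in{}_K\M^H$ the map
$$p_M:H\ot_KM\to M,\qquad h\ot m\mapsto p(h)m,$$
is a morphism in ${}_K\M^H,$ natural in $M.$ It is left inverse to
$\eta_M:m\mapsto1\ot m.$ Let $f:M\to N$ be a surjection in ${}_K\M^H.$ Then
$\id\ot f$ is a surjection of Hopf modules over $H,$ so it has a section $s$ by
the fundamental theorem on Hopf modules. Since
$fp_Ms\eta_N=p_N(\id\ot f)s\eta_N=\id,$ the map $f$ splits. Thus ${}_K\M^H$ is
semisimple, and Takeuchi's theorem gives 3.

Suppose 3 holds. Then $F\ol1$ is a direct summand of the comodule $\ol H.$ Hence
$K\cong F\ol1\,\Box_{\ol H}H$ is a direct summand of the right $H$-comodule $H.$
So $K$ is injective and contains a copy of $E,$ which gives 2.

Suppose 2 holds. A $K$-comodule $V$ embeds in $V\ot E,$ which is both a
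$K$-comodule and an injective $H$-comodule. So the injective hulls over $H$ of
$K$-comodules are $K$-comodules. Taking duals, the same is true of projective
covers. Hence there is no non-split extension, in either order, between a simple
$K$-comodule and a simple $H$-comodule which is not a $K$-comodule. It follows
that $H=B\oplus K'$ as a coalgebra, where $B$ contains $K$ and has the same
simple comodules. As a comodule $B$ is a sum of injective hulls of these. So
$\gD(B)\subseteq B\ot K,$ whence $B=K$ and 1 holds.

Finally, an open Hopf subalgebra contains the principal block, and $E$ is a
comodule over the principal block.\qed

For a non-semisimple Hopf algebra the trace of $S^2$ is zero [LR]. The next lemma
says that an open Hopf subalgebra accounts for all of this vanishing.
\begin{Lemma}\label{trace}
If $K$ is open, then $\Tr(S^{-2}|_{\ol H})\ne0.$
\end{Lemma}
\proof
The map $S^{-2}$ preserves $K^+H$ and induces an automorphism of finite order of
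the cosemisimple coalgebra $\ol H.$ It permutes the simple subcoalgebras, and
only the stable ones contribute to the trace. On the dual of a stable one it is
conjugation by a matrix $u,$ which can be rescaled to have finite order. The
contribution is $\Tr(u)\Tr(u^{-1}).$ These numbers lie in a cyclotomic field, and
after embedding that field in ${\mathbb C}$ they become $|\Tr(u)|^2\ge0.$ The
subcoalgebra $F\ol1$ contributes $1.$\qed

Let $K$ be open and $V\in\YD(H).$ The compatibility condition shows that $V_K$ is
stable under the action of $K.$ Thus we have an exact functor
$$\Pi:\YD(H)\to\YD(K),\qquad V\mapsto V_K,$$
with $\Pi(F)=F.$
\begin{Theorem}\label{transfer}
Let $K$ be an open Hopf subalgebra of $H.$ Then for all $i$:
\begin{enumerate}
\item $\Pi:{\rm E}^i(H)\to{\rm E}^i(K)$ is injective.
\item The restriction ${\rm H}^i(H)\to{\rm H}^i(K)$ is injective.
\item ${\rm H}^i(H^*)\cong{\rm H}^i(K^*).$
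\end{enumerate}
\end{Theorem}
\proof
1. For $W\in\YD(K)$ the induced module $W\ot_KH$ belongs to $\YD(H),$ with coaction
$$w\ot h\mapsto(w_0\ot h_2)\ot S(h_1)w_1h_3.$$
A morphism $W\ot_KH\to V$ is the same as a $K$-linear, $H$-colinear map $W\to V,$
and such a map lands in $V_K.$ So induction is left adjoint to $\Pi.$ It is
exact, because $H$ is free over $K,$ and it takes $F$ to $\ol H.$ Hence
$${\rm E}^i(K)\cong\Ext^i_{\YD(H)}(\ol H,F),$$
and under this isomorphism $\Pi$ becomes pullback along $\gep:\ol H\to F.$ It
suffices to show that $\gep$ splits in $\YD(H).$

The coproduct of $\ol H$ is a morphism in $\YD(H).$ It is clearly $H$-linear, and
the coaction takes $\ol{h_1}\ot\ol{h_2}$ to
$$\ol{h_2}\ot\ol{h_5}\ot S(h_1)h_3S(h_4)h_6=\ol{h_2}\ot\ol{h_3}\ot S(h_1)h_4.$$
Let $e:\ol H\ot\ol H^{\,*}\to F$ be the morphism (\ref{braid}) followed by
evaluation. Then $e(v\ot f)=\langle f,v_0\cdot S^{-2}(v_1)\rangle,$ and for
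$v=\ol h$ we have
$$v_0\cdot S^{-2}(v_1)=\ol{h_2S^{-1}(h_1)S^{-2}(h_3)}=\ol{S^{-2}(h)}.$$
Now consider the morphism
$$\tau:F\xrightarrow{\rm coev}\ol H\ot\ol H^{\,*}\xrightarrow{\gD\ot\id}
\ol H\ot\ol H\ot\ol H^{\,*}\xrightarrow{\id\ot e}\ol H$$
in $\YD(H).$ We have $\gep\tau=e\circ{\rm coev}=\Tr(S^{-2}|_{\ol H}),$ which is
not zero by Lemma \ref{trace}. So a multiple of $\tau$ splits $\gep.$

\noindent 2. We have ${\rm H}^i(K)\cong\Ext^i_H(\ol H,F),$ and restriction is
pullback along $\gep.$ By part 1, $\gep$ splits as a map of $H$-modules.

\noindent 3. The algebra $K^*$ is a direct factor of $H^*,$ and the trivial module
belongs to this factor.\qed

\begin{Example}\label{examples}
{\rm By Proposition \ref{open}(3), a normal Hopf subalgebra with semisimple
quotient is open. Dually, if $N\subseteq H$ is a semisimple normal Hopf
subalgebra, then $(H/N^+H)^*$ is open in $H^*.$ Normality is not needed, however.
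Suppose that multiplication $K\ot L\to H$ is bijective for Hopf subalgebras $K$
and $L,$ with $L$ semisimple. Then $\ol H\cong L$ as coalgebras, so $K$ is open.}
\end{Example}

\section{The Class $\kp(H)$}
We first recall the complex of [GS], keeping its first row and first column. For
a Hopf algebra $L$ and $p,q\ge0,$ let $C^{p,q}(L)=\Hom(L^{\ot q},L^{\ot p}).$ Let
$d':C^{p,q}\to C^{p,q+1}$ be the Hochschild differential with coefficients in the
diagonal bimodule $L^{\ot p}.$ Let $d'':C^{p,q}\to C^{p+1,q}$ be given by
\begin{equation}\label{diff}
d''f=(\id\ot f)\lambda_q+\sum_{i=1}^p(-1)^i\gD_if+(-1)^{p+1}(f\ot\id)\rho_q.
\end{equation}
Here $\lambda_q$ and $\rho_q$ are the diagonal left and right coactions on
$L^{\ot q},$ and $\gD_i$ applies $\gD$ to the $i$th copy of $L.$ The two
differentials commute, and the total differential is $d=d'+(-1)^qd''.$

For a right $L$-comodule algebra $A,$ let
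$C^{p,q}(L,A)=\Hom(A^{\ot q},A\ot L^{\ot p}).$ Its differentials are defined in
the same way, except that the first term of (\ref{diff}) is replaced by
$(\rho\ot\id)f.$ Define $\Phi:C^{p,q}(L)\to C^{p,q}(L,A)$ by
$$(\Phi f)(a^1\ot\cdots\ot a^q)=a^1_0\cdots a^q_0\ot f(a^1_1\ot\cdots\ot a^q_1).$$
If $L=H'\ot H,$ define $\iota:C^{p,q}(H)\to C^{p,q}(L)$ by $\iota f=u_{p,q}\ot f.$
Here $u_{p,q}:H'^{\ot q}\to H'\to H'^{\ot p}$ is the iterated product followed by
the iterated coproduct.

The first assertion of the next lemma is due to Taillefer [Tf]. We recall the
argument because we need its naturality.
\begin{Lemma}\label{complex}
The total cohomology of $C(L)$ is ${\rm E}^\bullet(L),$ and that of $C(L,A)$ is
$\Ext^\bullet(A,A)$ in ${}_A\M_A^L.$ The maps $\Phi$ and $\iota$ are maps of
complexes. On cohomology they agree with the maps induced by $\Psi_A$ and by the
inclusion $\YD(H)\subseteq\YD(L),$ respectively.
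\end{Lemma}
\proof
In ${}_A\M_A^L$ let $B_q(A)=A^{\ot(q+2)}$ be the bar resolution of $A,$ with the
outer actions and the diagonal coaction. Let $I^p(A)=A\ot L^{\ot(p+1)}$ be its
cobar resolution, with the diagonal actions and the coaction on the last factor.
Now $B_q(A)$ is the free bimodule on the comodule $A^{\ot q},$ and $I^p(A)$ is a
cofree comodule. Hence
$$\Ext^i(B_q(A),I^p(A))=\Ext^i_{\M^L}(A^{\ot q},I^p(A)).$$
This is zero for $i>0.$ For $i=0$ it is $C^{p,q}(L,A),$ by putting $1$ in the two
outer arguments and applying $\gep$ to the last factor. So the double complex
$\Hom(B_\bullet(A),I^\bullet(A))=C(L,A)$ computes $\Ext^\bullet(A,A).$

For $A=L$ both resolutions consist of Hopf bimodules, the left coaction being
diagonal on $B_q(L)$ and on the first factor of $I^p(L).$ The same argument
applies in the category of Hopf bimodules, with $\gep$ applied to both outer
factors. It shows that $C(L)$ computes ${\rm E}^\bullet(L).$

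We have $A\Box_LI^p(L)=I^p(A).$ There is also a map of resolutions of $A,$
$$\beta:B_q(A)\to A\Box_LB_q(L),\qquad a^0\ot\cdots\ot a^{q+1}\mapsto
a^0_0\cdots a_0^{q+1}\ot(a^0_1\ot\cdots\ot a_1^{q+1}).$$
So the exact functor $A\Box_L-$ acts on Ext through
$\varphi\mapsto(\id\Box\varphi)\beta.$ Under the above identifications this map
is $\Phi.$

Finally, on Hopf bimodules the inclusion $\YD(H)\subseteq\YD(L)$ is the functor
$H'\ot-.$ The product and the coproduct of $H'$ give maps of resolutions
$B_q(L)\to H'\ot B_q(H)$ and $H'\ot I^p(H)\to I^p(L).$ Composing $\id\ot\varphi$
with them gives $\iota.$\qed

Let $F[t]$ be the ring of dual numbers, $t^2=0.$ Consider a first order
deformation of $H,$ with product $ab+t\mu(a,b)$ and coproduct $\gD+t\delta.$
Associativity, multiplicativity of the coproduct and coassociativity read
$$d'\mu=0,\qquad d''\mu+d'\delta=0,\qquad d''\delta=0.$$
Thus $\mu+\delta$ is a $3$-cocycle of $C(H).$ The change of basis $\id+t\gamma,$
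where $\gamma\in C^{1,1}(H),$ adds $d\gamma$ to it. Let $\Def(H)$ be the space of
first order deformations modulo such changes of basis. We obtain a linear map
$\Def(H)\to{\rm E}^3(H).$
\begin{Lemma}\label{kernel}
A first order deformation has zero class in ${\rm E}^3(H)$ if and only if it is
obtained from the trivial one by a cocycle twist, a Drinfel'd twist and a change
of basis, all trivial modulo $t.$ The kernel of $\Def(H)\to{\rm E}^3(H)$ is a
quotient of ${\rm H}^2(H)\oplus{\rm H}^2(H^*).$
\end{Lemma}
\proof
The class is zero exactly when there are $x\in C^{0,2},$ $\gamma\in C^{1,1}$ and
$y\in C^{2,0}$ with
$$d'x=0,\qquad d''y=0,\qquad\mu=d''x+d'\gamma,\qquad\delta=d'y-d''\gamma.$$
The first two equations say that $\sigma=\gep\ot\gep-tx$ is a $2$-cocycle and
that $J=1\ot1-ty$ is a Drinfel'd twist. Both can be normalized by a scalar
factor, which does not change $d''x$ or $d'y.$ Moreover
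$$(d''x)(a,b)=a_1b_1x(a_2,b_2)-x(a_1,b_1)a_2b_2,\qquad(d'y)(a)=\gD(a)y-y\gD(a).$$
These are the changes which $\sigma$ makes in the product and $J$ makes in the
coproduct. Since $t^2=0,$ the three operations can be performed in succession and
their effects add. This proves the first assertion.

If $x=d'f,$ then $d''x=d(d''f).$ If $y=d''z,$ then $d'y=-d(d'z).$ Both are zero in
$\Def(H).$ So only the classes of $x$ in ${\rm H}^2(H)$ and of $y$ in
${\rm H}^2(H^*)$ matter.\qed

Now let $\partial\in\Der_k(F).$ Let $H_\partial$ be the extension of scalars of
$H$ along the ring homomorphism
$$F\to F[t],\qquad c\mapsto c+t\,\partial c.$$
It is a first order deformation of $H.$ Its $\mu$ and $\delta$ are obtained by
applying $\partial$ to the structure constants of $H$ in any basis. We denote its
class by $\kp(H)\in{\rm E}^3(H).$ Clearly $\kp(H)=0$ if $H$ is defined over $k.$

What is special about $H_\partial$ is that every comodule algebra deforms along
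with it. This has the following consequence.
\begin{Lemma}\label{sum}
Let $A$ be a right comodule algebra over $H'\ot H.$ Then
$$\Psi_{A,H}\,\kp(H)+\Psi_{A,H'}\,\kp(H')=0.$$
\end{Lemma}
\proof
Let $L=H'\ot H,$ and let $\mu,\delta$ describe $L_\partial.$ The same extension
of scalars turns $A$ into an $L_\partial$-comodule algebra, with product
$ab+t\nu(a,b)$ and coaction $\rho+tr.$ Associativity gives $d'\nu=0.$
Multiplicativity of the coaction gives
$$\rho\nu(a,b)+r(ab)=\nu(a_0,b_0)\ot a_1b_1+a_0b_0\ot\mu(a_1,b_1)
+r(a)\rho(b)+\rho(a)r(b),$$
that is, $d''\nu-d'r=\Phi\mu.$ Coassociativity gives
$$(\rho\ot\id)r+(r\ot\id)\rho=(\id\ot\gD)r+(\id\ot\delta)\rho,$$
that is, $d''r=\Phi\delta.$ Hence $\Phi(\mu+\delta)=d(\nu-r),$ and
$\Psi_A\kp(L)=0$ by Lemma \ref{complex}. On the other hand, the Leibniz rule in a
product basis gives
\begin{equation}\label{leibniz}
\kp(H'\ot H)=\iota\,\kp(H)+\iota'\kp(H'),
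\end{equation}
where $\iota'$ is the analogue of $\iota$ for $H'.$ A second application of Lemma
\ref{complex} finishes the proof.\qed

\begin{Proposition}\label{invariance}
Suppose that $K$ is one of the following:
\begin{enumerate}
\item $H^*$ or $H^{cop};$
\item a cocycle twist or a Drinfel'd twist of $H;$
\item a Hopf algebra Morita equivalent to $H;$
\item an open Hopf subalgebra of $H.$
\end{enumerate}
Then $\kp(H)=0$ if and only if $\kp(K)=0.$
\end{Proposition}
\proof
1. Both operations commute with extension of scalars and preserve the condition
of Lemma \ref{kernel}.

\noindent 2. Suppose $\kp(H^\sigma)=0.$ Then $\kp((H^\sigma)^{cop})=0$ by part 1.
Lemma \ref{sum}, applied to the bi-Galois object $A,$ gives $\Psi_{A,H}\kp(H)=0.$
So $\kp(H)=0$ by (D.4). The converse holds because $H$ is a cocycle twist of
$H^\sigma.$ Drinfel'd twists are covered by duality.

\noindent 3. We claim that $\kp(H'\ot H)=0$ if and only if $\kp(H')=0$ and
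$\kp(H)=0.$ One implication is (\ref{leibniz}). For the other, let
$j:H\to H'\ot H$ and $\pi:H'\ot H\to H$ be the canonical Hopf algebra maps. Then
$f\mapsto\pi^{\ot p}fj^{\ot q}$ is a map of complexes $C(H'\ot H)\to C(H).$
Computing in a product basis, with $1$ among the basis vectors of $H',$ we see
that it takes $\kp(H'\ot H)$ to $\kp(H).$ The same holds for $H',$ and the claim
follows.

By the claim, (D.1) and parts 1 and 2, $\kp(H)=0$ if and only if $\kp(D(H))=0.$
Now apply part 2 to $D(H)$ and its Drinfel'd twist $D(K).$

\noindent 4. Regard $A=K$ as a right comodule algebra over $K^{cop}\ot H,$ by
$a\mapsto a_2\ot(a_1\ot a_3).$ For $M\in{}_A\M_A^{K^{cop}\ot H}$ let $P(M)=M_K,$
taken with respect to the coaction of $H.$ Then $P$ is an exact functor to the
category of Hopf bimodules over $K.$ Let $\Theta$ be the equivalence
$V\mapsto K\ot V$ from $\YD(K)$ to this category. By (\ref{bimod}) we have
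$P\Psi_{A,H}=\Theta\Pi.$ The functor $\Theta'=P\Psi_{A,K^{cop}}$ depends only on
$K,$ since the coaction of $H$ on $\Psi_{A,K^{cop}}(V)$ already takes values in
$K.$ Applying $P$ to Lemma \ref{sum} gives
$$\Theta\Pi\,\kp(H)=-\Theta'\kp(K^{cop}).$$
The case $H=K$ of this identity is $\Theta\,\kp(K)=-\Theta'\kp(K^{cop}).$
Therefore $\Pi\,\kp(H)=\kp(K),$ and $\Pi$ is injective by Theorem
\ref{transfer}.\qed

If the structure constants of $H$ lie in a finitely generated $k$-subalgebra
$R\subseteq F,$ then each $k$-point $z$ of ${\rm Spec}\,R$ gives a Hopf algebra
$H_z$ over $k.$
\begin{Theorem}\label{descent}
The following are equivalent:
\begin{enumerate}
\item $\kp(H)=0$ for all $\partial\in\Der_k(F).$
\item $H$ is Morita equivalent to $F\ot_kH'$ for some Hopf algebra $H'$ over $k.$
\end{enumerate}
If they hold, then for every $R$ as above there is a dense open subset of
${\rm Spec}\,R$ over which all the $H_z$ are Morita equivalent.
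\end{Theorem}
\proof
Condition 2 implies condition 1 by Proposition \ref{invariance}(3). Assume 1, and
let $D=D(H).$ We have $D_\partial=D(H_\partial).$ So by Lemma \ref{kernel} and
(D.3), for each $\partial$ the quasitriangular Hopf algebra $D_\partial$ is
obtained from $D[t]$ by a Drinfel'd twist and a change of basis $\id+t\gamma,$
both trivial modulo $t.$

A Drinfel'd twist does not change the product, the unit or the counit. Apply
Lemma \ref{orbit} to the general linear group acting on these three tensors. It
gives a basis in which $D=F\ot_kQ$ as an augmented algebra, with $Q$ defined over
$k.$ We use this basis from now on. Then $\id+t\gamma$ is an automorphism of the
augmented algebra $D[t],$ so $\gamma$ belongs to the Lie algebra of
${\rm Aut}(Q)_F.$

Let $W$ be the variety of triples $(\gD,\phi,{\cal R}),$ where $\gD:Q\to Q\ot Q$
is an algebra map, $\phi\in Q^{\ot3}$ and ${\cal R}\in Q^{\ot2}.$ The group $U$
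of invertible $J\in Q\ot Q$ with $(\gep\ot\id)J=(\id\ot\gep)J=1$ acts on $W$ by
Drinfel'd's formulas [D]:
$$\gD\mapsto J\gD J^{-1},\qquad{\cal R}\mapsto J_{21}{\cal R}J^{-1},$$
$$\phi\mapsto(1\ot J)(\id\ot\gD)(J)\,\phi\,(\gD\ot\id)(J^{-1})(J^{-1}\ot1).$$
Hence so does the connected group $G=U\rtimes{\rm Aut}(Q)^0.$ The coproduct and
the $R$-matrix of $D,$ together with $\phi=1,$ define a point $w\in W(F).$ We
have shown that $\partial w\in{\mathfrak g}_Fw$ for all $\partial.$ By Lemma
\ref{orbit} there is $g\in G(F)$ with $gw=w'\in W(k).$

The chosen basis of $D,$ the element $g$ and their inverses are defined over a
finitely generated $R$-subalgebra $R'\subseteq F.$ By Chevalley's theorem the
image of ${\rm Spec}\,R'$ contains a dense open subset of ${\rm Spec}\,R.$ For
each $k$-point $z$ of this subset, specialization shows that $D(H_z)$ is
isomorphic to a twist of the fixed quasitriangular quasi-bialgebra $(Q,w').$ A
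twist which relates two trivial associators is a Drinfel'd twist of Hopf
algebras. So these $H_z$ are Morita equivalent to one another, and $H$ is Morita
equivalent to $F\ot_kH_z.$\qed

\section{The Finiteness Theorems}
In this section Hopf algebras are defined over $k.$ We say that $H$ {\em reduces
to} $K$ if $K$ is obtained from $H$ by finitely many steps of the following kinds:
\begin{description}
\item[(R.1)] passing to an open Hopf subalgebra;
\item[(R.2)] passing to the dual;
\item[(R.3)] passing to a Morita equivalent Hopf algebra.
\end{description}
For instance, every $H$ reduces to $H_\circ$ and to $(H^*)_\circ.$
\begin{Theorem}\label{main}
Let $K$ be any Hopf algebra and $n$ a positive integer. The $n$-dimensional Hopf
algebras which reduce to $K$ fall into finitely many Morita classes. In
particular, this holds for the $n$-dimensional $H$ such that $H_\circ$ is Morita
equivalent to $K.$
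\end{Theorem}
\proof
By [NZ], a proper step (R.1) at least halves the dimension. By (D.2), a run of
steps (R.2) and (R.3) can be shortened to at most one of each kind. So we need
only consider chains from $H$ to $K$ of length at most $3\log_2n+2.$

Fix the kinds of the steps and the dimensions of the terms; there are finitely
many choices. A chain is then given by the structure constants of its terms,
together with the matrices of the embeddings, coalgebra complements, isomorphisms
and twists involved, and of the inverses of the last two. These data are subject
to polynomial equations, and the last term is the fixed Hopf algebra $K.$ Thus
the chains form an affine $k$-variety $X.$

Let $T\subseteq X$ be an irreducible closed subvariety, and let $F$ be an
algebraic closure of $k(T).$ The generic point of $T$ is a chain over $F$ from
some Hopf algebra $H$ to $F\ot_kK.$ For every $\partial\in\Der_k(F)$ we have
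$\kp(F\ot_kK)=0.$ Going back along the chain, Proposition \ref{invariance} gives
$\kp(H)=0.$ By Theorem \ref{descent}, the first terms of the chains in a dense
open subset of $T$ are all Morita equivalent. The theorem follows by Noetherian
induction on $X.$\qed

\begin{Corollary}\label{pointed}
In each dimension, the Hopf algebras which reduce to a pointed Hopf algebra over
an abelian group fall into finitely many Morita classes. This applies to every
$H$ such that the principal block of $H$ or of $H^*$ is a pointed coalgebra whose
grouplike elements commute.
\end{Corollary}
\proof
By [A, AG], a finite dimensional pointed Hopf algebra with abelian group
$\Gamma$ of grouplike elements is a cocycle twist of ${\mathfrak B}(V)\#k\Gamma.$
Here ${\mathfrak B}(V)$ is the Nichols algebra of a Yetter--Drinfel'd module $V$
over $\Gamma.$ There are finitely many pairs $(\Gamma,V)$ with $|\Gamma|\le n$
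and $\dim V\le n.$ So the first assertion follows from (D.3) and Theorem
\ref{main}.

For the second, suppose that the principal block of $H$ is as stated. Every
simple $H_\circ$-comodule is a composition factor of a tensor product of simple
comodules of this block and their duals. So $H_\circ$ is pointed, and its group
is generated by commuting elements.\qed

The Hopf algebras of [NW] are extensions of $k{\mathbb Z}_2$ by pointed Hopf
algebras over cyclic groups, so they belong to the class in Corollary
\ref{pointed}. By Example \ref{examples}, this class is closed under extensions
with semisimple kernel, extensions with semisimple quotient, and bicrossed
products with a semisimple factor. Proposition \ref{invariance} and Theorem
\ref{descent}, applied to $\ol{\mathbb Q}\subseteq k,$ also show that each of its
members is Morita equivalent to a Hopf algebra defined over a number field.

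Call a Hopf algebra {\em reduced} if it does not reduce to one of smaller
dimension. A reduced $K$ satisfies $K_\circ=K$ and $(K^*)_\circ=K^*,$ and so does
every Hopf algebra Morita equivalent to it.
\begin{Corollary}\label{reduced}
Suppose that the reduced Hopf algebras of dimension dividing $n$ fall into
finitely many Morita classes. Then {\rm (M)} holds in dimension $n.$
\end{Corollary}
\proof
Every $n$-dimensional Hopf algebra reduces to a reduced one, whose dimension
divides $n$ by [NZ]. Apply Theorem \ref{main}.\qed

We now return to isomorphism classes. Put
$$h(K)=\dim{\rm H}^2(K)+\dim{\rm H}^2(K^*).$$
The group $GL_n$ acts on the variety of Hopf algebra structures on $k^n,$ and its
orbits are the isomorphism classes. As usual, a $GL_n$-stable constructible set
is said to {\em depend on at most $h$ parameters} if, in each of its irreducible,
locally closed, $GL_n$-stable subsets, the generic orbit has codimension at most
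$h.$
\begin{Theorem}\label{iso}
Let $K$ be any Hopf algebra. Then:
\begin{enumerate}
\item If $K$ is an open Hopf subalgebra of $H,$ then
$$\dim\Def(H)\le h(K)+\dim{\rm E}^3(K).$$
\item For every $n,$ the $n$-dimensional Hopf algebras containing $K$ as an open
Hopf subalgebra depend on at most $h(K)$ parameters.
\item If $h(K)=0,$ they fall into finitely many isomorphism classes.
\end{enumerate}
\end{Theorem}
\proof
1. Lemma \ref{kernel} gives $\dim\Def(H)\le h(H)+\dim{\rm E}^3(H).$ By Theorem
\ref{transfer}, $h(H)\le h(K)$ and $\dim{\rm E}^3(H)\le\dim{\rm E}^3(K).$

\noindent 2. The set in question is the image of the variety of triples
consisting of a Hopf algebra structure, an embedding of $K$ and a coalgebra
complement. So it is constructible, and its description remains valid over any
algebraically closed extension $F$ of $k.$ Let $T$ be an irreducible, locally
closed, $GL_n$-stable subset. Its generic point $w\in T(F)$ is a Hopf algebra $H$
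containing $F\ot_kK$ as an open Hopf subalgebra. By Proposition
\ref{invariance}(4), $\kp(H)=0$ for all $\partial\in\Der_k(F).$ By Lemma
\ref{kernel}, the vectors $\partial w$ therefore span a space of dimension at
most $h(H)\le h(K)$ modulo the tangent space to the orbit. By Lemma \ref{orbit},
this orbit has codimension at most $h(K)$ in $T.$

\noindent 3. By part 2, every such $T$ contains a dense orbit. Noetherian
induction shows that there are finitely many orbits.\qed

For $K=k,$ part 3 is \c{S}tefan's theorem. The two families of [G] illustrate the
remaining possibilities.
\begin{Example}
{\rm Let $K=H_{6,q,30,3}$ in the notation of [G]. It is generated by a grouplike
element $a$ of order $30$ and an element $x,$ with
$$x^2=0,\qquad xa=qax,\qquad\gD(x)=x\ot a^3+1\ot x,$$
where $q$ has order $6.$ The space ${\rm H}^2(K)$ consists of the $a$-invariants
in the second cohomology of $k[x]/(x^2).$ The latter is a line on which $a$ acts
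by $q^{\pm2}\ne1,$ so ${\rm H}^2(K)=0.$ By [G, Proposition 2.6], the algebra
$K^*$ has the same presentation with $q$ of order $10.$ So ${\rm H}^2(K^*)=0$ as
well. Thus Kaplansky's conjecture holds as originally stated for all Hopf
algebras, pointed or not, which contain this non-semisimple $K$ as an open Hopf
subalgebra.}
\end{Example}
\begin{Example}
{\rm Let ${\cal U}={\cal U}_{(n,N,\nu,q,\alpha,\beta,\gamma)}$ be Gelaki's Hopf
algebra, with $n=3,$ $N=9,$ $\nu=1$ and $\alpha\beta\gamma\ne0.$ The grouplike
element $a^3$ is central, and the quotient ${\cal U}/(a^3-1)$ is Radford's Hopf
algebra $U_{(3,1,q)},$ whatever the parameters are [G, Proposition 3.2(5)]. So
all the duals ${\cal U}^*$ contain the same open Hopf subalgebra $U_{(3,1,q)}^*.$
They form infinitely many isomorphism classes [G, Proposition 3.2(6)]. Hence
Morita equivalence cannot be replaced by isomorphism in Theorem \ref{main}, and
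the hypothesis $h(K)=0$ cannot be dropped from Theorem \ref{iso}(3).}
\end{Example}

\end{document}
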